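# Sylow's theorem and finite dimension

Claude

*Autonomous unpublished manuscript*

## Introduction

Sylow's theorem holds in finite groups and in periodic linear groups, but it can fail badly in a locally finite group. The direct sum of countably many copies of $Sym(3)$ is countable, and yet it has $2^{\aleph_0}$ maximal $2$-subgroups. A locally finite group satisfies the *strong Sylow theorem* for a prime $p$ if, in each of its subgroups, the maximal $p$-subgroups are conjugate. The problem of determining these groups goes back to work of Hartley and Rae in the early 1970s, and it is the subject of Kegel's lectures [Ke]. The aim of this paper is to solve it for every prime.

The idea comes from the theory of discrete localities of Chermak and Gonzalez [CG]. They replace finiteness by a bound on the lengths of chains of Sylow intersections, and they deduce a Sylow theorem from that bound. We shall see that the strong Sylow theorem never holds for any other reason.

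Call a locally finite group *finite-dimensional* if the chains of intersections of its maximal $p$-subgroups have bounded length. Call a $p$-group of automorphisms of a $p'$-group $N$ *tame* if it has a subgroup $T$ of finite index which is a direct product of finitely many Prüfer groups, and if only finitely many subgroups of $T$ have the form $C_T(y)$ with $y\in N$. The main result (Theorem 5.1) is that, for any prime $p$ and any locally finite group $G$, the following five conditions are equivalent.

**(S1)** $G$ satisfies the strong Sylow theorem for $p$.

**(S2)** Every countable subgroup of $G$ has fewer than $2^{\aleph_0}$ maximal $p$-subgroups.

**(S3)** Every subgroup $H$ of $G$ has a finite $p$-subgroup which lies in only one maximal $p$-subgroup of $H$.

**(S4)** $G$ is finite-dimensional.

**(S5)** $G$ has a finite series of normal subgroups in which each factor $N$ is one of the following:

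- a $p$-group;
- a $p'$-group on which every $p$-subgroup of $G/C_G(N)$ is tame;
- a direct product of finitely many non-abelian simple groups, each finite or of Lie type over a locally finite field.

It follows that the strong Sylow theorem depends only on the isomorphism types of the finite subgroups of $G$. It follows also that the groups which are localities in the sense of [CG] are exactly the countable locally finite groups whose maximal $p$-subgroups are conjugate.

The relations among (S1), (S2) and (S3) are known from work of Asar [As], Kegel [Ke] and Flemisch [Fl]. Locally $p$-soluble groups were studied by Hartley [Ha1, Ha2], to whom the restriction on rank in 4.1 below is essentially due. The closest earlier result is Kegel's. He showed that if $p\geq5$, a group satisfying (S1) has a finite normal series whose factors are locally $p$-soluble or are finite direct products of linear simple groups. To the best of our knowledge, the implication from (S1) to (S4) is new for every prime, and the structure theorem is new for $p=2$ and $p=3$. The poset of Sylow intersections of a locally finite group appears also in Molinier's paper [Mo].

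Section 1 develops the formal properties of dimension. Sections 2 and 3 concern a finite group having a small $p$-subgroup which lies in only one Sylow subgroup, and they bound the length of such a group and the ranks of its composition factors. For $p$-soluble groups and odd $p$, length bounds of this kind go back to [Ra] and [HR], which follow the work of Dade [Da].

These bounds do not control the dimension: in $Sym(3)^m$ a diagonal involution lies in only one Sylow $2$-subgroup, while the dimension is $m$. That gap is closed in Section 4 by two compactness arguments. Section 5 contains the main theorem, and Appendix A supplies a lemma on simple groups. The classification of the finite simple groups is used in 2.1(d), 4.4 and A.1.

The prime $p$ is fixed throughout, and all groups are locally finite. A quantity is *$n$-bounded* if it is bounded in terms of $n$ and $p$. A group is *$p$-closed* if its $p$-elements form a subgroup. A finite group is *semisimple* if it is a direct product of non-abelian simple groups. Actions are on the right, and $H^\Delta$ is the group induced by $H$ on an invariant set $\Delta$.

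## Section 1: Dimension

The operation $\star$ and the notion of dimension are adapted from [CG, Section 2].

**Definition 1.1.** Let $Syl(G)$ be the set of maximal $p$-subgroups of $G$. For a $p$-subgroup $X$ set
$$X^\star=\bigcap\{S\in Syl(G)\mid X\leq S\}.$$
Let $\Omega(G)$ be the set of all such $X^\star$, and let $\dim(G)$ be the supremum of the numbers $m$ for which there is a chain $X_0<\cdots<X_m$ in $\Omega(G)$. A *uniqueness subgroup* of $G$ is a finite $p$-subgroup which lies in only one member of $Syl(G)$. We call $G$ *sparse* if it satisfies (S3).

Two $p$-subgroups are *compatible* if they generate a $p$-group. Thus a finite $p$-subgroup $P$ is a uniqueness subgroup if and only if any two finite $p$-subgroups containing $P$ are compatible.

Let $N\trianglelefteq G$ and let $P$ be a finite $p$-subgroup. By Sylow's theorem for finite groups, each finite $p$-subgroup of $G/N$ containing $PN/N$ is the image of a finite $p$-subgroup containing $P$. By iteration, each countable $p$-subgroup of $G/N$ is the image of a $p$-subgroup of $G$.

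**Lemma 1.2.** *Let $P$ be a uniqueness subgroup of $G$.*

*(a) $P$ is a uniqueness subgroup of each subgroup containing it, and its image is a uniqueness subgroup of each quotient of $G$. In particular, sections of sparse groups are sparse.*

*(b) $C_G(P)$ is $p$-closed.*

*(c) If $N$ is a normal $p'$-subgroup and $Q$ is a $p$-subgroup containing $P$, then $C_N(P)=C_N(Q)$.*

*Proof.* Point (a) follows from the preceding remarks. Let $P\leq S\in Syl(G)$. Then $C_G(P)$ normalizes $S$, so its $p$-elements lie in $S$. This gives (b). In (c) we have $[C_N(P),Q]\leq N\cap S=1$. $\square$

**Lemma 1.3.** *We have $\dim(G)\geq m$ if and only if there are elements $x_1,\dots,x_m$ generating a $p$-group, and finite $p$-subgroups $Q_1,\dots,Q_m$, such that $Q_i$ contains $x_1,\dots,x_{i-1}$ and $\langle Q_i,x_i\rangle$ is not a $p$-group. In particular, $\dim(G)$ is the supremum of the dimensions of the finite subgroups of $G$, and dimension does not increase on passing to a subgroup.*

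*Proof.* Given $X_0<\cdots<X_m$ in $\Omega(G)$, choose $x_i\in X_i\setminus X_{i-1}$. Some $S_i\in Syl(G)$ contains $X_{i-1}$ but not $x_i$, and we take $Q_i$ to be a sufficiently large finite subgroup of $S_i$.

Conversely, set $X_i=\langle x_1,\dots,x_i\rangle^\star$. A maximal $p$-subgroup containing $Q_i$ contains $X_{i-1}$ but not $x_i$, so $X_{i-1}<X_i$. $\square$

**Proposition 1.4.** *(S4) $\Rightarrow$ (S1) $\Rightarrow$ (S2) $\Rightarrow$ (S3).*

*Proof.* Assume (S4), and let $S\in Syl(G)$. Choose a finite subgroup $P$ of $S$ with $P^\star$ maximal. Then $\langle P,x\rangle^\star=P^\star$ for all $x\in S$. So $P^\star=S$, and $P$ is a uniqueness subgroup. Any other $S'\in Syl(G)$ likewise contains a uniqueness subgroup $P'$. There is $g\in\langle P,P'\rangle$ such that $P$ and $(P')^g$ are compatible, and then $S=(S')^g$. By 1.3 the same argument applies to every subgroup, so (S1) holds.

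Evidently (S1) implies (S2). Suppose that a subgroup $H$ has no uniqueness subgroup. We may then choose finite $p$-subgroups $P_w$ of $H$, indexed by the words $w$ in $\{0,1\}$, so that $P_{w0}$ and $P_{w1}$ contain $P_w$ and are incompatible. These groups generate a countable group, in which the unions along the $2^{\aleph_0}$ branches are pairwise incompatible $p$-subgroups. Thus (S2) fails. $\square$

**Lemma 1.5.** *Let $N\trianglelefteq G$.*

*(a) If $N$ is a $p$-group then $\dim(G)=\dim(G/N)$.*

*(b) If $G/N$ is finite then $\dim(G)\leq\dim(N)+\log_p|G/N|$.*

*(c) $\dim(G_1\times G_2)\leq\dim(G_1)+\dim(G_2)$ for any groups $G_1$ and $G_2$.*

*(d) If $G/N$ is finite-dimensional, and if the preimage $H$ of some member of $Syl(G/N)$ is finite-dimensional, then so is $G$.*

*Proof.* Point (a) is clear. In (b) and (c) we may take the groups to be finite, by 1.3. If $X\in\Omega(G)$ then $X\cap N\in\Omega(N)$, and each step in a chain increases $X\cap N$ or $XN/N$. This gives (b). Each member of $\Omega(G_1\times G_2)$ is a product of members of $\Omega(G_1)$ and $\Omega(G_2)$, which gives (c).

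For (d), let $G_0\leq G$ be finite, set $N_0=G_0\cap N$, and let $X_0<\cdots<X_m$ be a chain in $\Omega(G_0)$. Define $D_i$ by $D_i/N_0=(X_iN_0/N_0)^\star$, computed in $G_0/N_0$. The $D_i$ increase, and take at most $\dim(G/N)+1$ values. By 1.4 each $D_i$ is conjugate to a subgroup of $H$.

If $X_i\leq S\in Syl(G_0)$ then $N_0\leq D_i\leq N_0S$, and so $S\cap D_i\in Syl(D_i)$. Intersecting over all such $S$ gives $X_i\in\Omega(D_i)$. Hence $m+1\leq(\dim(G/N)+1)(\dim(H)+1)$. $\square$

For a fixed field, the next lemma is contained in [CG, A.7]. We need a bound which is independent of the field.

**Lemma 1.6.** *If $F$ is the algebraic closure of a finite field, then $\dim(GL_d(F))$ is $d$-bounded.*

*Proof.* A $p$-subgroup of $GL_d(F)$ is unitriangular in some basis if $F$ has characteristic $p$, and is monomial in some basis otherwise [We, Chapter 1]. In the first case each member of $\Omega(GL_d(F))$ has the form $1+U$ for a subspace $U$ of the matrix algebra, and the dimension is at most $d^2$.

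In the second case choose such a basis for each maximal $p$-subgroup $S$. Let $A_S$ be the corresponding algebra of diagonal matrices, and $T_S$ its group of units of $p$-power order. By maximality, $T_S$ is a normal subgroup of $S$, of index dividing $m=d!$.

For $X\in\Omega(GL_d(F))$ let $A_X$ and $T_X$ be the intersections of the $A_S$ and of the $T_S$, over all $S\geq X$. Then $T_X\leq X$, the algebra $A_X$ determines $T_X$, and $x^m\in T_X$ for all $x\in X$. Since $T_S$ is abelian of rank $d$, we get $|X:T_X|\leq m^{d+1}$. Along a chain the algebras $A_X$ increase, so they take at most $d$ values, each at most $m^{d+1}$ times. $\square$

For a finite group $H$, let $\nu(H)$ be the number of composition factors which are neither $p$-groups nor $p'$-groups.

**Lemma 1.7.** *If $H$ is finite then $\nu(H)\leq\dim(H)$.*

*Proof.* Let $N$ be a maximal normal subgroup, and set $m=\dim(N)$. By induction it suffices to show that $\dim(H)>m$ when $H/N$ is not $p$-closed. Choose $x_i$ and $Q_i$ in $N$ as in 1.3, with all $x_i$ in some $T\in Syl(N)$. As $H=N\,N_H(T)$, the group $N_H(T)$ has distinct Sylow $p$-subgroups $Q$ and $Q_{m+1}$. Both contain $T$. Take $x_{m+1}\in Q\setminus Q_{m+1}$ and apply 1.3. $\square$

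## Section 2: Fixed points and length

All groups in this section are finite. We use a variant of the length parameters of [KS].

Let $\mathfrak Y$ be the class of groups $G$ having normal subgroups $A\leq B$ with $A$ a $p$-group, $B/A$ a $p'$-group, and $G/B$ semisimple. The *length* $\ell(G)$ is the least number of factors in a normal series of $G$ with factors in $\mathfrak Y$. The groups of length at most $j$ form a Fitting formation, since products of Fitting formations are Fitting formations [DH].

Let $G_{(j)}$ be the smallest normal subgroup of $G$ whose quotient has length at most $j$. Taking $G_{(j)}$ commutes with taking homomorphic images, and $(G_{(i)})_{(j)}=G_{(i+j)}$. For $x\in G$ set $h_G(x)=\ell(\langle x^G\rangle)$. We use the same notation for the image of $x$ in a quotient of $G$.

**Lemma 2.1.**

*(a) Length does not increase on passing to subnormal subgroups or to quotients. If $N\trianglelefteq G$ then $\ell(G)\leq\ell(N)+\ell(G/N)$.*

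*(b) A product of normal subgroups of length at most $j$, or a subdirect product of groups of length at most $j$, has length at most $j$.*

*(c) Nilpotent groups have length at most $1$, and $\ell(G)\leq\log_2|G|$.*

*(d) If $E\trianglelefteq G$ is semisimple and $G$ normalizes each simple factor of $E$, then $\ell(G/C_G(E))\leq4$.*

*(e) If $C\trianglelefteq G$ then $h_G(x)\leq h_{G/C}(x)+\ell([C,x])+1$.*

*Proof.* Points (a) to (c) are immediate from the above. The outer automorphism group of a simple group is soluble of derived length at most $3$, so (d) follows from (b).

For (e), set $M=\langle x^G\rangle$. Then $[C,M]$ is the product of the conjugates of $[C,x]$, each of which is normal in $C$. Moreover $(M\cap C)/[C,M]$ is abelian. Now apply (a) and (b). $\square$

The next two lemmas are of a familiar kind (cf. [HLS]).

**Lemma 2.2.** *If $G$ is a permutation group and $x\in G$ moves at most $t$ points, then $h_G(x)$ is $t$-bounded.*

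*Proof.* We bound $\ell(G)$ when $G$ is generated by elements which move at most $t$ points. By 2.1(b) we may assume that $G$ is transitive, of degree greater than $t$. Choose a system of blocks whose size is as large as possible subject to being at most $t$. The kernel of the action on the blocks has bounded length, by 2.1(b,c).

No generator can move a block of size greater than $t$, so the action on the chosen blocks is primitive. By a theorem of Jordan [DM, Section 3.3], a primitive group with a non-identity element moving at most $t$ points is alternating, symmetric, or of $t$-bounded degree. $\square$

**Lemma 2.3.** *Let $V$ be an elementary abelian group, let $G\leq GL(V)$, and let $x\in G$ with $|[V,x]|\leq t$. Then $h_G(x)$ is $t$-bounded.*

*Proof.* Again we bound $\ell(G)$ when $G$ is generated by such elements. The subgroup centralizing all composition factors of $V$ is nilpotent, so we may assume that $V$ is irreducible.

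Suppose that $V=V_1\oplus\cdots\oplus V_k$ is a system of imprimitivity with $k>1$. Some generator moves a summand, so $|V_i|\leq t$. Each generator moves at most $2\log_2t$ summands. The result then follows from 2.2 and 2.1. We may therefore assume that every normal subgroup of $G$ acts homogeneously.

Suppose that $F(G)\not\leq Z(G)$. Let $E$ be minimal among the non-central normal subgroups of $G$ contained in $F(G)$. Then $E'\leq Z(G)$. There are a generator $x$ and $e\in E$ with $[e,x]\neq1$. Taking one more commutator if necessary, we obtain $1\neq z\in Z(E)$ with $|[V,z]|\leq t^4$. As $Z(E)$ is homogeneous, $V=[V,z]$. Thus $|G|$ is bounded.

Suppose finally that $F(G)=Z(G)\neq G$. Let $L$ be a component of $G$, and $x$ a generator which does not centralize $L$. There is $1\neq y\in L$ with $|[V,y]|\leq t^4$. Namely, for suitable $e,e'\in L$, take $y=[e,x]$ if $x$ normalizes $L$, and $y=[[e,x],e']$ otherwise.

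The product of the other components acts homogeneously on $V$ and leaves $[V,y]$ invariant, so it acts faithfully on $[V,y]$. The number of components is therefore bounded. As $F^*(G)/Z(G)$ is semisimple and has trivial centralizer in $G/Z(G)$, 2.1(d) completes the proof. $\square$

**Lemma 2.4.** *Let $H$ be a permutation group on $\Delta$ with a transitive semisimple normal subgroup $R$. If $x\in H$ fixes at least $|\Delta|/n$ points, then $h_H(x)$ is $n$-bounded.*

*Proof.* Let $\Phi$ be the set of fixed points of $x$. We first show:

(1) The number of simple factors of $R$ moved by $x$ is $n$-bounded.

There is a product $E$ of at least a third of the moved factors such that $[E,E^x]=1$. Let $a,b\in E$, and suppose that $\alpha$, $\alpha a$, $\alpha b$ and $\alpha ab$ all lie in $\Phi$. Then $\alpha a^x=\alpha a$ and $\alpha b^x=\alpha b$, and
$$\alpha ab=\alpha a^xb^x=\alpha ab^x=\alpha b^xa=\alpha ba.$$

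Choose $\beta\in\Delta$ and $a_0,a_1,b_0,b_1\in E$ uniformly and independently. By Cauchy–Schwarz and convexity, the four points $\beta a_ib_j$ all lie in $\Phi$ with probability at least $n^{-4}$. These points are $\alpha,\alpha a,\alpha b,\alpha ab$, where
$$\alpha=\beta a_0b_0,\qquad a=(a_0^{-1}a_1)^{b_0},\qquad b=b_0^{-1}b_1,$$
and the triple $(\alpha,a,b)$ is uniformly distributed. So a random commutator in $E$ fixes a random point with probability at least $n^{-4}$.

Write the permutation character of $E$ as $\sum m_\chi\chi$, and give $\chi$ the weight $m_\chi\chi(1)/|\Delta|$. The weights sum to $1$. By Frobenius' formula the average of $\chi$ over commutators is $1/\chi(1)$. Hence the weighted mean of $\chi(1)^{-2}$ is at least $n^{-4}$.

Fix $m$ with $4^{-m}\leq n^{-4}/2$. Suppose that $E$ has at least $ms$ factors, and let $E_1,\dots,E_m$ be disjoint subproducts of $s$ factors each. Every normal subgroup of $E_i$ is normal in $R$. So the orbits of $E_i$ are faithful and have a common size $w_i$, and $w_i!\geq60^s$.

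The characters with $E_i$ in their kernel have total weight $1/w_i$. A character with no $E_i$ in its kernel has degree at least $2^m$. Thus $n^{-4}\leq4^{-m}+\sum_i1/w_i$. This bounds $s$, and proves (1).

Set $C=C_H(R)$. By (1), 2.2 and 2.1(d), $h_{H/C}(x)$ is bounded. The group $C$ is semiregular, and $x$ fixes at least $1/n$ of the points in some $C$-orbit. Hence $|C:C_C(x)|\leq n$. The core of $C_C(x)$ in $C$ has index at most $n!$ and is centralized by $[C,x]$. So $\ell([C,x])$ is bounded, and 2.1(e) applies. $\square$

**Lemma 2.5.** *The conclusion of 2.4 holds also if the transitive normal subgroup $R$ is a $p$-group or a $p'$-group.*

*Proof.* Observe first that the conclusion holds for every primitive group $H$. Indeed, let $V$ be a minimal normal subgroup. If $V$ is non-abelian then 2.4 applies. Otherwise $V$ is regular and $|[V,x]|\leq n$, and 2.3 applies to $H/V$.

Now let $R$ be a $\pi$-group, where $\pi=\{p\}$ or $\pi=p'$. Fix a maximal chain of $H$-invariant partitions of $\Delta$. For a block $\Gamma$ of size greater than $1$ in this chain, the stabilizer $H_\Gamma$ acts primitively on the blocks of the next finer partition which lie in $\Gamma$. Let $K_\Gamma$ be the kernel of this action. As $H=RH_\Gamma$, the group $RK_\Gamma$ is normal in $H$ and depends only on the partition containing $\Gamma$. Moreover, $H/RK_\Gamma$ is a quotient of $H_\Gamma/K_\Gamma$.

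In each partition we may choose $\Gamma$ so that $x$ fixes at least $1/n$ of its points, and hence at least $1/n$ of its sub-blocks. The primitive case then bounds $h_{H/RK_\Gamma}(x)$. So $h_{H/D}(x)$ is bounded, where $D$ is the intersection of all the groups $RK_\Gamma$.

For every $\Gamma$ we have $D\cap H_\Gamma\leq(R\cap H_\Gamma)K_\Gamma$. By descending the chain, a $\pi'$-element of $D$ fixes every block, and so is trivial. Thus $\ell(D)\leq1$. $\square$

**Proposition 2.6.** *Let $H$ be a permutation group on $\Delta$ with a transitive normal subgroup $R$ of length at most $d$. If $x\in H$ fixes at least $|\Delta|/n$ points, then $h_H(x)$ is $(n,d)$-bounded.*

*Proof.* The group $R$ has an $H$-invariant series with $e\leq3d$ factors, each a $p$-group, a $p'$-group, or semisimple. We use induction on $e$, the case $e=0$ being trivial. Let $R_1$ be the term next to $R$, and let $H_0$ be the kernel of $H$ on the set of $R_1$-orbits. By 2.4 and 2.5, $h_{H/H_0}(x)$ is bounded. By 2.1(e) it remains to bound $\ell([H_0,x])$.

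Choose an $R_1$-orbit $\Gamma$ in which $x$ fixes at least $1/n$ of the points, and let $C$ be the kernel of $H_0$ on $\Gamma$. By induction the normal closure of $x$ in $(H_\Gamma)^\Gamma$ has bounded length. Its subnormal subgroup $[H_0,x]^\Gamma\cong[H_0,x]C/C$ then has bounded length as well.

The groups $C^r$, for $r\in R$, are normal in $H_0$ and have trivial intersection. So their iterated commutator is trivial. They all have the same image in $H_0/(H_0\cap R)$, and that image is therefore nilpotent. As $C\cap R$ is subnormal in $R$, we get $\ell(C)\leq e+1$. This bounds $\ell([H_0,x])$. $\square$

For a subgroup $K$ of $G$ set
$$\delta(K)=\max\{\ell(N/[N,K])\mid N\trianglelefteq G\}.$$
Thus $\delta(1)=\ell(G)$. Notice that if $Y\trianglelefteq N\trianglelefteq G$, and $Y$ contains both $[N,K]$ and $[N,x]$, then $\ell(N/Y)\leq\delta(\langle K,x\rangle)$.

**Proposition 2.7.** *Let $G$ act on a set, let $N\trianglelefteq G$ and $K\leq G$, and let $\Delta$ be an $N$-orbit on which $[N,K]$ acts trivially. Let $F$ be a set of at most $n$ elements of $G$. Assume that each point of $\Delta$ is fixed by a member of $F$, and that $\delta(\langle K,x\rangle)\leq l$ for all $x\in F$. Then $\ell(N^\Delta)$ is $(n,l)$-bounded.*

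*Proof.* Let $g(d)$ be the bound given by 2.6. Set $d_n=0$, and for $0\leq k<n$ set
$$d_k=d_{k+1}+g(d_{k+1})+2l+1.$$
Suppose that $h:=\ell(N^\Delta)\geq d_0$, and set $R_k=N_{(h-d_k)}$. Then $R_k\trianglelefteq G$ and $\ell(R_k^\Delta)=d_k$. By 2.1(b), a normal subgroup of $N$ has the same length on each of its orbits in $\Delta$ as it has on $\Delta$.

Choose an $R_0$-orbit $\Delta_0$ in $\Delta$. Given an $R_k$-orbit $\Delta_k$, let $F_k$ be the set of members of $F$ which leave $\Delta_k$ invariant. It contains every member of $F$ which fixes a point of $\Delta_k$, so it is non-empty. If some member of $F_k$ moves an $R_{k+1}$-orbit in $\Delta_k$, call that orbit $\Delta_{k+1}$. Then $F_{k+1}$ is a proper subset of $F_k$. The process therefore stops at some $k<n$, for which:

(1) Every member of $F_k$ leaves invariant every $R_{k+1}$-orbit in $\Delta_k$.

Let $\Gamma$ be one of these orbits. Some $x\in F_k$ fixes at least $1/n$ of its points. By (1), the kernel of $R_k$ on the set of $R_{k+1}$-orbits in $\Delta_k$ contains $[R_k,x]$. It contains $[R_k,K]$ as well, and hence it contains $A:=(R_k)_{(l)}$. As $A\geq R_{k+1}$, the set $\Gamma$ is an $A$-orbit, and $\ell(A^\Gamma)=d_k-l$.

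Apply 2.6 to $(A\langle x\rangle)^\Gamma$ and its transitive normal subgroup $R_{k+1}^\Gamma$. This gives $\ell([A,x]^\Gamma)\leq g(d_{k+1})$. Since $[A,K]$ is trivial on $\Gamma$, the quotient $A^\Gamma/[A,x]^\Gamma$ has length at most $l$. Thus $d_k-l\leq g(d_{k+1})+l$, a contradiction. $\square$

## Section 3: Uniqueness subgroups of finite groups

Throughout this section $G$ is a finite group, $P$ is a uniqueness subgroup of order at most $n$, and $S$ is the Sylow $p$-subgroup containing $P$.

**Proposition 3.1.** *Let $K\leq P$, and assume that $\delta(\langle K,x\rangle)\leq l$ for all $x\in P\setminus K$. Then $\delta(K)$ is $(n,l)$-bounded.*

*Proof.* Let $N\trianglelefteq G$. Set $C=[N,K]$ and $J=KC=\langle K^N\rangle$. By 2.7 there is an $(n,l)$-bounded number $t$ with the following property.

(1) Let $\Delta$ be an $N$-orbit in a $G$-set. If $C$ acts trivially on $\Delta$, and each point of $\Delta$ is fixed by an element of $P\setminus K$, then $N_{(t)}$ acts trivially on $\Delta$.

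Let $s$ be the bound in 2.3 for elements $x$ with $|[V,x]|\leq n^2$. Let $j$ be the least integer with $j\geq t+s+l+\log_2n!+4$. It suffices to show that $N_{(j+2)}\leq C$. Suppose otherwise, and set
$$D=O^p(N_{(j)}),\qquad B=O^{p'}(D),\qquad E=O^p(B).$$
These groups are normal in $G$, and $B=E(S\cap B)$. The group $D$ has no non-trivial $p$-quotient, and $B$ has no non-trivial $p'$-quotient.

As $E\geq N_{(j+2)}$, there is a maximal normal subgroup $E_1$ of $E$ containing $E\cap C$. The simple group $L=E/E_1$ is not of order $p$. It is centralized by $J$, since $[E,J]\leq E\cap C$. Let $E_0$ be the core of $E_1$ in $G$. Then $V=E/E_0$ is a direct product of copies of $L$. We shall apply 1.2 in $G/E_0$.

CASE 1: $L$ is non-abelian.

Identify $L$ with the corresponding simple factor of $V$, and let $\Sigma$ be its $N$-orbit. As $N$ normalizes $J$, every member of $\Sigma$ is centralized by $J$. The subgroup $E$ of $N_{(j)}$ does not centralize $L$, so 2.1(d) yields
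$$\ell(N^\Sigma)>j-4.\tag{2}$$

Call $L_1\in\Sigma$ *exceptional* if $N_P(L_1)=K$. We claim:

(3) If $L_1$ is exceptional, then its $B$-orbit lies in its $P$-orbit and has more than one member.

The elements $\prod_u y^u$, where $y\in L_1$ and $u$ runs over a right transversal of $K$ in $P$, form a subgroup $\widehat L$ of $C_V(P)$ isomorphic to $L$. By 1.2(b), $L$ is a $p'$-group. Then $S$ centralizes $\widehat L$, by 1.2(c). So $S$, and hence also $B$, leaves the $P$-orbit of $L_1$ invariant.

If $B$ normalized $L_1$, then $S\cap B$ would centralize the projection $L_1$ of $\widehat L$. Then $B/C_B(L_1)\cong L$ would be a non-trivial $p'$-quotient of $B$. This proves (3).

If no factor is exceptional, then (1) applies to $\Sigma$, contrary to (2). So some factor is exceptional. The $B$-orbits in $\Sigma$ have a common size, which is then at most $n$. Each of them is left invariant by an element of $P\setminus K$. This follows from (3) if the orbit contains an exceptional factor, and it is clear otherwise.

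Thus (1) applies to the set of $B$-orbits in $\Sigma$. We get $\ell(N^\Sigma)\leq t+\log_2n!$, again contrary to (2).

CASE 2: $L$ has prime order $q\neq p$.

The $p$-group $B/E$ acts on $V$, and $V=[V,B]$ because $B$ has no non-trivial $p'$-quotient. So $C_V(B)=0$, and then $C_V(P)=0$ by 1.2(c).

Since $J$ centralizes a non-zero quotient of $V$, the $G$-module $V^*\otimes\overline{\mathbb F}_q$ has a composition factor $W$ with $W_0:=C_W(J)\neq0$. The subspace $W_0$ is $N$-invariant. By coprimeness, $C_W(P)=C_W(B)=0$.

Let bars denote images in $GL(W)$. Then $\overline B$ is a non-trivial normal Sylow $p$-subgroup of $\overline D$. It is not central in $\overline D$, as $D=O^p(D)$. Let $A$ be minimal among the normal subgroups of $\overline G$ which lie in $\overline B$ and are not centralized by $D$. Then $D$ centralizes $\Phi(A)$, so $\Phi(A)\leq Z(A)$. Also $A=[A,D]$, since otherwise $[A,D,D]=1$ and $D$ would induce a non-trivial $p$-group on $A$.

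As $W_0$ is $A$-invariant, it meets some homogeneous component $U$ of $W|_A$ non-trivially. Every member of the $N$-orbit $\Delta$ of $U$ meets $W_0$ non-trivially, and is therefore $J$-invariant.

For $U'\in\Delta$, the stabilizer of $U'$ in $P$ fixes no non-zero vector of $U'$. Otherwise the sum of the translates of that vector would be a non-zero element of $C_W(P)$. This stabilizer is therefore larger than $K$. By (1), $M:=N_{(t)}$ leaves $U$ invariant. Notice that $D\leq M$.

Let $Q$ be the group induced by $A$ on $U$, and let $P_1$ be the stabilizer of $U$ in $P$. Then $Z=Z(Q)$ consists of scalars, and $Y=Q/Z$ is elementary abelian. The components of $W|_A$ are conjugate under $G$, so $1\neq Q=[Q,D]$. Hence:

(4) $D$ acts non-trivially on $Y$.

The group $Q$ is faithful on $U\cap W_0$, so $J$ centralizes $Q$. We next show:

(5) There is $x\in P_1\setminus K$ with $|[Y,x]|\leq n^2$.

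We may assume that $K=C_{P_1}(Q)$. Then $K\trianglelefteq P_1$, and $C_U(K)$ is a non-zero module for the $p$-group $Q\rtimes P_1$. Lift it to a complex unitary representation, and let $\tau$ be its character divided by its degree.

The sum of $\tau$ over $P_1$ is $0$, while $\tau=1$ on $K$. So $|\tau(x)|\geq1/n$ for some $x\in P_1\setminus K$.

Each element of $Q\setminus Z$ is conjugate to a non-trivial scalar multiple of itself, so $\tau$ vanishes on $Q\setminus Z$. Representatives of distinct cosets of $Z$ are therefore orthonormal for the normalized trace form. Each element of $[Y,x]$ has a representative $b=[x,a]$ with $a\in Q$, and $\tau(xb)=\tau(x^a)=\tau(x)$. Bessel's inequality now gives $|[Y,x]|\,|\tau(x)|^2\leq1$, which proves (5).

By (5) and 2.3, $[M,x]$ induces a group of length at most $s$ on $Y$. As $[M,K]$ centralizes $Y$ and $\delta(\langle K,x\rangle)\leq l$, the group induced by $M$ on $Y$ has length at most $s+l$. Thus $N_{(t+s+l)}$ centralizes $Y$. This group contains $D$, contrary to (4). $\square$

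**Theorem 3.2.** *The length of $G$ is $n$-bounded. Moreover, there is an $n$-bounded number $d$ such that each non-abelian composition factor of $G$ has a faithful representation of degree $d$ over some finite field.*

*Proof.* The hypothesis of 3.1 is vacuous for $K=P$. Induction on $|P:K|$ then bounds $\delta(K)$ for all $K\leq P$, and in particular it bounds $\delta(1)=\ell(G)$.

Let $L$ be a non-abelian composition factor. By 1.2(a) we may assume that $L$ is a factor of a minimal normal subgroup of $G$. If $N_P(L)$ normalizes $T\in Syl(L)$, then the product of the $P$-conjugates of $T$ is a $P$-invariant $p$-group, and so $T=S\cap L$. Hence the image $X$ of $N_P(L)$ in $Aut(L)$ is a uniqueness subgroup of $LX$. Now apply A.1. $\square$

## Section 4: Sparse groups

We return to locally finite groups. We shall use the fact that a $p$-group with no infinite elementary abelian subgroup is a Chernikov group, that is, a finite extension of a direct product of finitely many Prüfer groups [KW, Section 1.G].

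**Lemma 4.1.** *Let $S$ be a $p$-group of automorphisms of a $p'$-group $N$, and set $G=N\rtimes S$.*

*(a) If $G$ is sparse then $S$ is tame.*

*(b) If $S$ is tame then $G$ is finite-dimensional.*

*Proof.* (a) Let $A\leq S$. The group $NA$ has a uniqueness subgroup, and after conjugation we may take it to lie in $A$. Then 1.2(c) yields:

(1) Every subgroup $A$ of $S$ has a finite subgroup $P$ with $C_N(P)=C_N(A)$.

Applying (1) to the union of a chain, we see that for each $A\leq S$ the subgroups $C_A(Y)$, with $Y\subseteq N$, satisfy the ascending chain condition.

Suppose that $A$ is infinite and elementary abelian. As $C_A(N)=1$, we may choose $X=C_A(Y)$ maximal subject to having infinite index in $A$. We may take $Y=C_N(X)$. Let $B/X$ be a subgroup of $A/X$ of order $p^2$, and let $B_0,\dots,B_p$ be the subgroups lying strictly between $X$ and $B$.

By coprime action the groups $Y_i=C_Y(B_i)$ generate $Y$, so $X=\bigcap_iC_A(Y_i)$. Each $C_A(Y_i)$ properly contains $X$, and so has finite index in $A$. This is a contradiction. Thus $S$ is a Chernikov group. Let $T$ be its divisible subgroup of finite index.

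Suppose that there are infinitely many distinct groups $X_i=C_T(y_i)$. As $T$ is countable, we may pass to a subsequence so that each element of $T$ lies either in almost all $X_i$ or in only finitely many. Let $A$ be the group of elements of the first kind, and choose $P$ as in (1).

For large $i$ we have $P\leq X_i$, and hence $A\leq X_i$. The group $T/A$ has only finitely many elements of order $p$, and for large $i$ none of them lies in $X_i/A$. So $X_i=A$ for all large $i$, a contradiction.

(b) Each finite subgroup of $G$ lies in a finite group $N_0S_0$ with $N_0\leq N$ and $S_0\leq S$. For $y\in N_0$ we have $S_0\cap S_0^y=C_{S_0}(y)$. A chain in $\Omega(N_0S_0)$ is therefore conjugate to a chain of groups $C_{S_0}(Y_i)$ with $Y_0\supseteq Y_1\supseteq\cdots$.

The groups $C_S(Y_i)$ then increase strictly. Each step increases either $C_T(Y_i)$ or the image of $C_S(Y_i)$ in $S/T$, and there are only finitely many possibilities for each. Now apply 1.3. $\square$

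Say that a finite group is *$c$-thin* if it embeds in a direct product of finite groups of dimension at most $c$.

**Lemma 4.2.** *Let $M$ be a sparse group all of whose finite subgroups are $c$-thin. Then $\nu$ is bounded on the finite subgroups of $M$.*

*Proof.* Give the set of all subsets of $M$ the product topology. For a finite subgroup $H$, let $\mathcal K_H$ be the set of subsets $K$ such that $K\cap H\trianglelefteq H$ and $\dim(H/(K\cap H))\leq c$. These sets are closed, and they decrease as $H$ increases. By 1.3 their intersection is the compact set
$$\mathcal K=\{K\trianglelefteq M\mid\dim(M/K)\leq c\}.$$
If $1\neq y\in H$, then by hypothesis some member of $\mathcal K_H$ omits $y$. By compactness some member of $\mathcal K$ omits $y$. Thus $\bigcap\mathcal K=1$.

For each $K\in\mathcal K$ choose a uniqueness subgroup $P_K$ of $K$. The sets $\{K'\in\mathcal K\mid P_K\leq K'\}$ form an open cover of $\mathcal K$. Let $K_1,\dots,K_m$ index a finite subcover, and set $D=K_1\cap\cdots\cap K_m$.

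Let $K'\in\mathcal K$, and choose $i$ with $P_{K_i}\leq K'$. By 1.2(a) the trivial group is a uniqueness subgroup of $K_iK'/K'$. So this group is $p$-closed, and hence so is $DK'/K'$. As $\bigcap\mathcal K=1$, it follows that $D$ is $p$-closed. For finite $H\leq M$, 1.7 now gives
$$\nu(H)=\nu(HD/D)\leq\sum_{i=1}^m\nu(HK_i/K_i)\leq mc.\qquad\square$$

For the rest of this section, "almost all" refers to a fixed ultrafilter on the set of finite subgroups of the group under consideration. It is chosen so that each finite subgroup is contained in almost all of them.

**Proposition 4.3.** *If $G$ is sparse then $\nu$ is bounded on the finite subgroups of $G$.*

*Proof.* Let $P$ be a uniqueness subgroup of $G$. By 3.2 and 1.6 there are numbers $e$ and $c$ such that every finite subgroup $H\geq P$ has a normal series $1=H_0\leq\cdots\leq H_e=H$ with $c$-thin factors.

Let $G_k$ be the set of elements which lie in $H_k$ for almost all $H$. Then $1=G_0\leq\cdots\leq G_e=G$ is a normal series. If $Q\leq G_k$ is finite, then for almost all $H$ we have $Q\leq H_k$ and $Q\cap G_{k-1}=Q\cap H_{k-1}$. So every finite subgroup of $G_k/G_{k-1}$ is $c$-thin. Apply 4.2 to each factor, and add the resulting bounds. $\square$

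We now need four published results on simple groups. Let $L$ be an infinite, locally finite, simple group.

- Each finite subgroup $Q$ of $L$ lies in a finite subgroup $H$ having a maximal normal subgroup which meets $Q$ trivially [KW, 4.4 and 4.5].
- If all finite subgroups of $L$ have faithful representations of one degree $d$, then $L$ is linear (Mal'cev; see [We, Chapter 2]).
- If $L$ is linear, then it is of Lie type over a locally finite field $F$ (Belyaev, Borovik, Hartley–Shute [HS], Thomas [Th]).
- In that case each automorphism of $L$ is a product of inner, diagonal, field and graph automorphisms (see [St] and [HK]).

In the last situation $Out(L)$ is soluble. Its $p$-subgroups are finite, because $Aut(F)$ is procyclic and the diagonal and graph automorphisms contribute only finite factors.

**Proposition 4.4.** *Let $G$ be sparse, and let $R$ be its largest locally $p$-soluble normal subgroup.*

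*(a) $R$ has a finite characteristic series whose factors are $p$-groups and $p'$-groups.*

*(b) $G/R$ has a normal subgroup $E/R$, with trivial centralizer, which is a direct product of finitely many non-abelian simple groups, each finite or of Lie type over a locally finite field.*

*(c) $G/E$ has a soluble normal subgroup of finite index, and its $p$-subgroups are finite.*

*Proof.* The group $R$ has a uniqueness subgroup, so by 3.2 its finite subgroups have bounded $p$-length. Each term of the lower $p$-series of $R$ is the union of the corresponding terms for the finite subgroups. This gives (a).

In proving (b) and (c) we may assume that $R=1$. No non-trivial subnormal subgroup of $G$ is then locally $p$-soluble.

For $A\leq G$, let $\nu^*(A)$ be the value taken by $\nu(A\cap H)$ for almost all $H$. It exists by 4.3. If $A_0\trianglelefteq A$ then $\nu^*(A_0)\leq\nu^*(A)$, and equality implies that $A/A_0$ is locally $p$-soluble. We claim:

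(1) Every non-trivial normal subgroup of $G$ contains a non-abelian simple subnormal subgroup of $G$.

Inside the given normal subgroup choose a non-trivial subnormal subgroup $A$ with $\nu^*(A)$ least. Let $L$ be the union of the $p$-soluble residuals of the finite subgroups of $A$. Then $1\neq L\trianglelefteq A$, and $L$ has no non-trivial locally $p$-soluble quotient. Any non-trivial normal subgroup $L_0$ of $L$ has $\nu^*(L_0)=\nu^*(L)$, and so $L_0=L$. This proves (1).

Distinct non-abelian simple subnormal subgroups commute, so these subgroups generate their direct product $E$. None of them is locally $p$-soluble, so by 4.3 there are only finitely many. By (1), $C_G(E)=1$.

Let $L$ be an infinite factor of $E$, and let $P$ be a uniqueness subgroup of $L$. Each non-abelian finite subgroup of $L$ containing $P$ embeds in a simple quotient of a finite subgroup containing $P$. By 3.2 it has a faithful representation whose degree depends only on $|P|$. So $L$ is linear, and hence of Lie type. This proves (b).

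The subgroup of $G$ normalizing all the factors $L$ has finite index, and modulo $E$ it embeds in the product of the groups $Out(L)$. This proves (c). $\square$

## Section 5: The strong Sylow theorem

**Theorem 5.1.** *Let $p$ be any prime and let $G$ be a locally finite group. Then the conditions (S1) through (S5) are equivalent.*

*Proof.* By 1.4 it remains to show that (S3) implies (S5), and that (S5) implies (S4).

Assume (S3). A soluble periodic group has a finite characteristic series whose factors are $p$-groups and $p'$-groups. So 4.4 provides a series with factors of the three kinds in (S5), and only tameness needs to be checked.

Let $N$ be a $p'$-factor, and let $A$ be a $p$-subgroup of $G/C_G(N)$. Each countable subgroup $A_0$ of $A$ is the image of a $p$-subgroup of $G$. Hence $N\rtimes A_0$ is a section of $G$, and $A_0$ is tame by 4.1(a). In particular, $A$ has no infinite elementary abelian subgroup. So $A$ is a Chernikov group, hence countable, and hence tame.

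Assume (S5), and let $N$ be the first non-trivial term of the series. By induction on the number of factors, $G/N$ is finite-dimensional. Let $H/N\in Syl(G/N)$. By 1.5(d) it suffices to show that $H$ is finite-dimensional. This is clear if $N$ is a $p$-group.

Let $N$ be a $p'$-group, and suppose that $\dim(H)=\infty$. By 1.3 some countable subgroup of $H$ has infinite dimension. Its image in $H/N$ is the image of a $p$-subgroup $S$, and then $\dim(NS)=\infty$. But $NS/C_S(N)$ is finite-dimensional by 4.1(b). This contradicts 1.5(a).

Finally, let $N$ be a product of simple groups as in (S5). Then $N$ is finite-dimensional by 1.6 and 1.5(c). The group $C=C_H(N)$ is a normal $p$-subgroup of $H$. The quotient $H/NC$ is a $p$-subgroup of $Out(N)$, and so is finite. Thus $H$ is finite-dimensional, by 1.5(a,b). $\square$

**Corollary 5.2.** *A countable locally finite group has conjugate maximal $p$-subgroups if and only if it is finite-dimensional. These are exactly the groups which are localities for the prime $p$ in the sense of [CG].*

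*Proof.* Distinct maximal $p$-subgroups of a subgroup of $G$ lie in distinct maximal $p$-subgroups of $G$. So if $G$ is countable, conjugacy in $G$ implies (S2), and 5.1 gives the first assertion.

By [CG, Appendix A], a countable locally finite group is a locality if and only if the chains of intersections of conjugates of some maximal $p$-subgroup have bounded length. This holds if $G$ is finite-dimensional, and it implies conjugacy by [CG, 3.8]. $\square$

**Corollary 5.3.** *Let $G$ satisfy the strong Sylow theorem for $p$. Let $H$ be a locally finite group each of whose finite subgroups embeds in $G$. Then $H$ satisfies the strong Sylow theorem for $p$.*

*Proof.* By 1.3 and 5.1 we have $\dim(H)\leq\dim(G)<\infty$. Now apply 1.4. $\square$

**Corollary 5.4.** *Let $G$ satisfy the strong Sylow theorem for $p$, and let $S\in Syl(G)$. Then $S/O_p(G)$ has a nilpotent subgroup of finite index.*

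*Proof.* Let $R$ be as in 4.4. Let $C$ be the intersection of $R$ with the centralizers of the $p'$-factors in the series 4.4(a). Each finite subgroup of $C$ has a normal series whose factors are $p$-groups or central $p'$-groups. So $C$ is $p$-closed, and $S\cap C\leq O_p(G)$.

The group $S/(S\cap C)$ embeds in the direct product of $SR/R$ with finitely many Chernikov groups. By 4.4, $SR/R$ has a subgroup of finite index which embeds in a product of finitely many linear $p$-groups. Each of these is unitriangular or monomial, and so has a nilpotent subgroup of finite index. $\square$

## Appendix A: Simple groups

For groups $X$ of inner automorphisms, the following statement appears in [Ke]. We give a proof which allows arbitrary automorphisms.

**Lemma A.1.** *Let $L$ be a non-abelian finite simple group, and let $X\leq Aut(L)$ be a uniqueness subgroup of $LX$ of order at most $n$. Then $L$ has a faithful representation of $n$-bounded degree over a finite field.*

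*Proof.* By the classification, it suffices to bound the degree of $L$ if it is alternating, and the dimension of its natural module if it is classical. Set $m=\max(p,5)$. The group $Alt(m)$ is not $p$-closed, so 1.2 yields:

(1) If $X\leq H\leq LX$, then in no quotient of $H$ is the image of $X$ centralized by a copy of $Alt(m)$.

Let $L=Alt(k)$ with $k$ large. Then $X\leq Sym(k)$, and $X$ has $m$ isomorphic orbits. Permuting these orbits gives a copy of $Alt(m)$ in $C_L(X)$, contrary to (1).

Now let $L$ be classical, with natural module $V$ of dimension greater than $8$ over a field $F$. Let $\widehat L\leq GL(V)$ be the corresponding quasisimple group. By [KL, Section 2.1] we have $Aut(L)=\Gamma/Z$, where $\Gamma$ and $Z$ are as follows.

- If $L$ is symplectic, unitary or orthogonal, then $\Gamma$ is the group of semilinear similarities of $V$, and $Z=F^\times$. Let $f$ be the associated sesquilinear form.
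- If $L=PSL(V)$, then $\Gamma$ is generated by $\Gamma L(V)$ and a duality. It acts semilinearly on $V\oplus V^*$, and preserves the canonical symmetric form $f$ up to field automorphisms. The group $Z\cong F^\times$ acts by $\lambda$ on $V$ and by $\lambda^{-1}$ on $V^*$.

Let $\widehat X$ be the preimage of $X$ in $\Gamma$, and let $\widehat X_0$ be the stabilizer of $V$ in $\widehat X$. It has index at most $2$. For an $\widehat X_0$-invariant subspace $W$ of $V$, let $\widetilde W$ be the sum of its $\widehat X$-images. Choose $W$ maximal subject to $\widetilde W$ being totally singular. Then:

(2) $\dim V-2\dim W\leq4n(n+1)$.

To see this, consider the conditions $f(v,vx)=0$, for $x$ in a transversal of $Z$ in $\widehat X$. In the orthogonal case add the condition that $v$ be singular. Let $F_0$ be the subfield fixed by the field automorphisms attached to $\widehat X$ and to $f$. Then $[F:F_0]\leq2n$, and the conditions amount to the vanishing of at most $2n(n+1)$ quadratic forms over $F_0$.

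A complement to $W$ in $V\cap\widetilde W^\perp$ has dimension at least $\dim V-2\dim W$. If (2) fails, the Chevalley–Warning theorem provides a non-zero solution $v$ in this complement. Adjoining the $\widehat X_0$-images of $v$ to $W$ then contradicts the maximality of $W$. So (2) holds.

Let $\Lambda$ be the ring of additive endomorphisms of $W$ generated by $\widehat X_0$. It contains $F$ and has dimension at most $n$ over $F$. So it has at most $n$ simple modules up to isomorphism, each of dimension at most $n$.

Suppose that the socle of $W$ has length $s$. An $F$-complement to the socle has codimension at most $ns$, and it has at most $n$ images under $\widehat X_0$. The intersection of these images is a submodule which meets the socle trivially, and so is zero. Hence $\dim W\leq n^2s$.

If $\dim V$ is large, it follows that $W$ contains a direct sum $U$ of $m$ isomorphic simple $\Lambda$-modules. Let $Alt(m)$ act on $U$ by permuting the summands. This action is $F$-linear and commutes with $\widehat X_0$. If there is $\gamma\in\widehat X\setminus\widehat X_0$, transport the action to $U\gamma\leq V^*$ by means of $\gamma$. We obtain an action of $Alt(m)$ on $\widetilde U$ which commutes with $\widehat X$.

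Each of these transformations of $\widetilde U$ is induced by an isometry of $V$, by Witt's theorem. In the linear case it is induced by an element of $GL(V)$, because $U\gamma$, when present, annihilates $U$. As $Alt(m)$ is perfect, each of them is induced by an element of $\widehat L$.

Let $A$ be the group of all elements of $\widehat L$ which induce such a transformation. Then $\widehat X$ normalizes $A$, and $H=A\widehat X/Z$ is a subgroup of $LX$ containing $X$. The group induced by $A\widehat X$ on $\widetilde U$, taken modulo the image of $Z$, is a quotient of $H$. In it the image of $X$ is centralized by $Alt(m)$, contrary to (1). $\square$
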